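# A one-potential proof of the Santiago–Yoshida theorem on Random Greedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santiago and Yoshida proved an approximation guarantee for Random Greedy on non-monotone functions with local submodularity ratios. It gives the ratio $\gamma(1-1/(\gamma k))^{k-1}$ for $\gamma$-weakly submodular functions. We prove their theorem in full by showing that a single potential keeps a prescribed fraction of its value in each round. This replaces both their key lemma, a lower bound on $\mathbb E f(S_j\cup \mathrm{OPT})$ in terms of $f(\mathrm{OPT})$, and the second induction built on that lemma. The proof uses no outside results.

## 1. The theorem

Let $f:2^N\to\mathbb R_{\ge0}$ be a set function on a finite set $N$, and let $k\ge1$. Let $O$ maximize $f$ among sets of size at most $k$. Write $f_A(B)=f(A\cup B)-f(A)$ and $f_A(u)=f_A(\{u\})$.

**Random Greedy** [1]. Add to $N$ a set of $2k$ dummy elements, which never affect the value of $f$. Start with $S_0=\emptyset$. In round $j=1,\dots,k$:

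1. Choose a set $M_j$ of $k$ elements outside $S_{j-1}$ maximizing $\sum_{u\in M_j}f_{S_{j-1}}(u)$.
2. Obtain $S_j$ by adding a uniformly random element of $M_j$ to $S_{j-1}$.

The output is $S_k$ without its dummies. Ties may be broken in any way. The algorithm makes $O(|N|k)$ value queries.

The main result of Santiago and Yoshida [7, Section 2.3] is the following.

**Theorem 1 (local ratios).** Let $0\le\alpha_j\le\beta_j\le k$ and $0\le\bar\alpha_j\le\bar\beta_j\le k$. Suppose that every run of the algorithm satisfies

$$
\sum_{u\in O}f_{S_j}(u)\ \ge\ \min\{\alpha_j f_{S_j}(O),\ \beta_j f_{S_j}(O)\}\qquad(0\le j<k) \tag{H1}
$$

and, with $T=S_{j-1}\cup O$,

$$
\sum_{u\in M_j}f_T(u)\ \ge\ \min\{\bar\alpha_j f_T(M_j),\ \bar\beta_j f_T(M_j)\}\qquad(1\le j\le k). \tag{H2}
$$

Put $a_j=\alpha_j/k$ and $q_j=\min\{1-\alpha_j/k,\ 1-\bar\beta_j/k\}$. Then, for every $1\le i\le k$,

$$
\mathbb E f(S_i)\ \ge\ q_1\cdots q_{i-1}\,(a_0+\dots+a_{i-1})\,f(O).
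$$

Their headline theorem is the case of constant parameters. For $0<\gamma\le1$, consider the condition

$$
\sum_{u\in B}f_A(u)\ \ge\ \min\{\gamma f_A(B),\ \beta f_A(B)\}\qquad\text{for all disjoint }A,B\subseteq N. \tag{W}
$$

The function $f$ is *$\gamma$-weakly submodular* if (W) holds with $\beta=1/\gamma$. It is *$\gamma$-pseudo submodular* if (W) holds with $\beta=\gamma$.

**Theorem 2 (global ratio).** The expected approximation ratio of Random Greedy is at least:

- $\gamma\,(1-\frac1{\gamma k})^{k-1}$ if $f$ is $\gamma$-weakly submodular and $\gamma k\ge1$. This tends to $\gamma e^{-1/\gamma}$ as $k\to\infty$.
- $\gamma e^{-\gamma}$ if $f$ is $\gamma$-pseudo submodular.

The condition $\gamma k\ge1$ is implicit in [7], where Theorem 2 is deduced by taking $\bar\beta_j=1/\gamma$ in Theorem 1. It cannot be omitted: for $k=3$ and $\gamma=1/30$ the formula equals $2.7$. Section 5.3 gives a bound that holds for all $\gamma$ and $k$.

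## 2. Previous proofs and what is new

Das and Kempe [4] introduced the submodularity ratio and proved the ratio $1-e^{-\gamma}$ for monotone functions. Buchbinder, Feldman, Naor and Schwartz [1] introduced Random Greedy and proved the ratio $1/e$ for non-monotone submodular functions. The proof in [7] is the only earlier proof of Theorems 1 and 2 that I know.

The proofs in [1] and [7] have three stages.

1. Prove a lemma bounding $\mathbb E f(S_j\cup O)$ from below in terms of $f(O)$. In [1] this uses a sampling lemma for submodular functions. In [7], which calls the bound a key ingredient, it uses an induction over the rounds.
2. Insert this bound into the estimate for the greedy gain, obtaining an inhomogeneous recurrence for $\mathbb E f(S_j)$.
3. Verify a closed-form lower bound for that recurrence by a further induction.

The shortest account I know of the submodular case is the overview by Chen, Nath, Peng and Kuhnle [3, Section 2.2]. It also sets up two recurrences, which must then be solved.

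**What is new.** We replace all three stages by the single inequality $\Phi_{j+1}\ge q_j\Phi_j$ for the potential

$$
\Phi_j=\mathbb E\big[f(S_j)+(a_j+\dots+a_{i-1})\,f(S_{j-1}\cup O)\big].
$$

The idea is that round $\ell+1$ collects an $a_\ell$ share of $f(S_\ell\cup O)$, so we credit all future shares in advance. A round then moves one share from the second term to the first. Each term also decays by its own factor, and their sum keeps at least the smaller of the two factors.

The formula in Theorem 1 can now be read off. The sum is the initial credit, and the product is the total decay. We never compare $\mathbb E f(S_j\cup O)$ with $f(O)$ for $j\ge1$, and no inhomogeneous recurrence arises.

**What is borrowed.** The one-round estimates (1) and (2) below are the two hypotheses averaged over one random choice. They also occur in [7], and in [3] for submodular functions. Potentials have precedents in this area: the double greedy analysis [2] tracks a hybrid of the current and optimal solutions, and distorted greedy [6] uses time-dependent weights. I have not seen the potential above in the literature.

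## 3. Proof of Theorem 1

Write $x_j=\mathbb E f(S_j)$ and $y_j=\mathbb E f(S_j\cup O)$, and set $q_0=0$. All of $x_j,y_j,a_j,q_j$ are non-negative.

**One round.** Padded with unused dummies, both $O\setminus S_j$ and $\emptyset$ are candidates for $M_{j+1}$. So, by (H1),

$$
\sum_{u\in M_{j+1}}f_{S_j}(u)\ \ge\ \max\Big\{0,\ \sum_{u\in O}f_{S_j}(u)\Big\}\ \ge\ \alpha_j f_{S_j}(O).
$$

Since $f_T(M_j)\ge-f(T)$, the sum in (H2) is at least $-\bar\beta_j f(T)$. Dividing these two bounds by $k$ and taking expectations gives

$$
x_{j+1}\ \ge\ (1-a_j)x_j+a_jy_j\ \ge\ q_jx_j+a_jy_j\qquad(0\le j<k), \tag{1}
$$

$$
y_j\ \ge\ (1-\bar\beta_j/k)\,y_{j-1}\ \ge\ q_jy_{j-1}\qquad(1\le j<k). \tag{2}
$$

**The potential.** Let $w_j=a_j+\dots+a_{i-1}$, with $w_i=0$, and let $\Phi_j=x_j+w_jy_{j-1}$. For $1\le j<i$,

$$
\Phi_{j+1}=x_{j+1}+w_{j+1}y_j\ \overset{(1)}{\ge}\ q_jx_j+w_jy_j\ \overset{(2)}{\ge}\ q_j\Phi_j .
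$$

For $j=0$, the first of these inequalities reads $\Phi_1\ge w_0f(O)$. Hence

$$
\mathbb E f(S_i)=\Phi_i\ \ge\ q_1\cdots q_{i-1}\,w_0\,f(O).\qquad\blacksquare
$$

## 4. Proof of Theorem 2

Condition (W) remains true when $A$ and $B$ overlap or contain dummies, because dummies and elements of $B\cap A$ contribute nothing to either side. So Theorem 1 applies with $\alpha_j=\bar\alpha_j=\gamma$ and $\beta_j=\bar\beta_j=\beta$. At $i=k$ it gives the ratio $\gamma(1-\beta/k)^{k-1}$.

Taking $\beta=1/\gamma$ proves the first claim. For the second, take $\beta=\gamma$. The case $k=1$ is immediate, and for $k\ge2$,

$$
\Big(1-\frac\gamma k\Big)^{k-1}=\Big(1+\frac{\gamma}{k-\gamma}\Big)^{-(k-1)}\ge e^{-\gamma(k-1)/(k-\gamma)}\ge e^{-\gamma}.\qquad\blacksquare
$$

The other non-monotone guarantee in the introduction of [7] is the case $\alpha_j=\gamma_j\le1$, $\bar\alpha_j=0$, $\beta_j=\bar\beta_j=1$. There $q_j=1-1/k$, so the ratio is at least $\frac1{ek}\sum_{j<k}\gamma_j$.

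## 5. Three by-products

The proofs above do not depend on this section. Sections 5.1 and 5.2 use the fact that the potential step needs only the outer inequalities in (1) and (2), together with $a_j,q_j\ge0$.

### 5.1 One linear inequality suffices for Theorem 2

Since $f\ge0$ and $\gamma\le\beta$, both terms of the minimum in (W) are at least $\gamma f(A\cup B)-\beta f(A)$. So (W) implies

$$
\sum_{u\in B}f_A(u)\ \ge\ \gamma f(A\cup B)-\beta f(A)\qquad\text{for all }A,B. \tag{L}
$$

Now assume only (L), with $\beta\le k$. Put $a_j=\gamma/k$ for all $j$, and $q_j=1-\beta/k$ for $j\ge1$.

- The choice $(A,B)=(S_j,O)$, with the maximality of $M_{j+1}$, gives $x_{j+1}\ge q_jx_j+a_jy_j$.
- The choice $(A,B)=(S_{j-1}\cup O,M_j)$ gives $y_j\ge q_jy_{j-1}$.

The potential step then proves Theorem 2 without examining the sign of any marginal gain.

As (L) is linear in $f$, **Theorem 2 also holds for sums of non-negative $\gamma$-weakly submodular functions.** This class is strictly larger when $\gamma<1$. On a two-element set, consider the functions with values $(0,\gamma,2)$ and $(2\gamma,\gamma,0)$ on sets of size $0,1,2$. Both are $\gamma$-weakly submodular. Their sum $(2\gamma,2\gamma,2)$ is not weakly submodular for any positive parameter, since both singletons have gain zero while the pair has positive gain.

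### 5.2 Partially monotone functions

For $m\in[0,1]$, call $f$ *$m$-monotone* if $f(B)\ge mf(A)$ whenever $A\subseteq B$. Mualem and Feldman [8, Theorem 4.2] proved the ratio $m(1-1/e)+(1-m)/e$ for Random Greedy on $m$-monotone submodular functions. Feldman and Karbasi [5, Section 4] ask whether the guarantee of [7] can likewise be improved as a function of $m$.

**Proposition 3.** In Theorem 1, suppose also that $f$ is $m$-monotone. Put $\pi_j=\prod_{\ell<j}(1-a_\ell)$. Then

$$
\mathbb E f(S_i)\ \ge\ \big[m(1-\pi_i)+(1-m)\,q_1\cdots q_{i-1}(a_0+\dots+a_{i-1})\big]f(O).
$$

*Proof.* Put $c=mf(O)$, $y'_j=y_j-c$ and $x'_j=x_j-c(1-\pi_j)$.

Every superset of $O$ has value at least $c$. Thus $y'_j\ge0$, and the sum in (H2) is at least $-\bar\beta_j(f(T)-c)$. So (2) holds for $y'$.

Subtract the identity $c(1-\pi_{j+1})=(1-a_j)c(1-\pi_j)+a_jc$ from the first inequality in (1). This gives $x'_{j+1}\ge(1-a_j)x'_j+a_jy'_j$. Since $x'_0\ge0$, all $x'_j$ are non-negative, so (1) holds for $x',y'$.

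Now apply the potential step to $x',y'$, with $y'_0=(1-m)f(O)$ in place of $f(O)$. $\blacksquare$

For $\gamma$-weakly submodular $f$ and $\gamma k\ge1$, the ratio is therefore at least

$$
m(1-e^{-\gamma})+(1-m)\,\gamma\Big(1-\frac1{\gamma k}\Big)^{k-1}.
$$

This recovers the ratio of [8] at $\gamma=1$, and the monotone ratio $1-e^{-\gamma}$ at $m=1$.

### 5.3 The ratio $\gamma e^{-1/\gamma}$ is not tight

Santiago and Yoshida ask whether $\gamma e^{-1/\gamma}$ is asymptotically tight. Applying Theorem 1 at an earlier round shows that it is not, for any $\gamma<1$.

**Proposition 4.** If $f$ is $\gamma$-weakly submodular, then $\mathbb E f(S_k)\ge(\gamma^2/e)f(O)$ for every $k\ge1$.

*Proof.* The first display of Section 3 shows that $x_j$ is non-decreasing, so it suffices to bound some $x_i$.

Suppose $\gamma k<1$. The first inequality in (1) does not use $\beta_j\le k$, and it gives $x_1\ge(\gamma/k)f(O)\ge\gamma^2f(O)$.

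Otherwise let $p=1/(\gamma k)$ and $i=\lfloor\gamma k\rfloor$, so that $\frac1{i+1}<p\le\frac1i$. The function $t(1-t)^{i-1}$ is increasing on $[0,1/i]$. So Theorem 1 gives

$$
x_i\ \ge\ \gamma^2\,ip(1-p)^{i-1}f(O)\ \ge\ \gamma^2\Big(\frac i{i+1}\Big)^{i}f(O)\ \ge\ \frac{\gamma^2}{e}f(O).\qquad\blacksquare
$$

For $\gamma<1$ we have $e^{1/\gamma-1}>1/\gamma$, which is equivalent to $\gamma^2/e>\gamma e^{-1/\gamma}$. I do not claim that $\gamma^2/e$ is optimal.
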